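\documentclass[centertags,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Complete $m$-arcs of nearly optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\geq 3$ be a fixed integer and $q$ a power of a prime $p$. A complete $m$-arc of $\PG(2,q)$ has more than $\sqrt{m(m-1)q}$ points, while the best general upper bound for the smallest one is $q^{1-1/m+o(1)}$. We construct complete $m$-arcs of size $q^{1/2+o(1)}$ whenever $q$ is a square or $p\geq(\log q)^{50}$, and in particular over all large prime fields. For these fields the optimal exponent is therefore $1/2$, independently of $m$. When $q$ is a square, our arcs are within a power of $\log q$ of the lower bound.
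\end{abstract}

\maketitle

\section{Introduction}
Let $q=p^h$ with $p$ prime, and regard $\AG(2,q)=\F_q^2$ as the complement of a line $\ell_\infty$ in the projective plane $\PG(2,q)$. For $2\leq m\leq q$, an \emph{$m$-arc} is a set of points which meets every line in at most $m$ points and some line in exactly $m$. It is \emph{complete} if no larger $m$-arc contains it. We write $A(q,m)$ for the least size of a complete $m$-arc of $\PG(2,q)$, and refer to \cite[Chapter 12]{Hir} for background. In the language of codes, $A(q,m)$ is the least length $k$ of a projective $[k,3,k-m]_q$-code with no projective $[k+1,3,k+1-m]_q$ extension.

We say that a set $S$ \emph{covers} a point $Z$ if some line through $Z$ contains at least $m$ points of $S$. A complete $m$-arc covers all the points outside it, and counting gives $A(q,m)>\sqrt{m(m-1)q}$; see \cite{AH}.

For $m=2$ this bound is known to be almost sharp. Algebraic methods reach $O(q^{3/4})$ for suitable $q$ \cite{Sz}. Kim and Vu \cite{KV} proved that $A(q,2)\leq\sqrt q(\log q)^{O(1)}$, and Schillewaert and Verstra\"ete \cite{SV} recently obtained $A(q,2)\leq(1+o(1))\sqrt{3q\log q}$.

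For $m>2$ the gap has been a power of $q$. Complete $m$-arcs of size $o(q)$ were found for $m=3,4$ in \cite{BGZ,BSZ}. For $m\geq8$, Bartoli and Micheli \cite{BM} used curves of degree $m$ to build complete $m$-arcs of size about $q-m\sqrt q$ over suitable fields, and their Galois theoretical method was extended in \cite{BaM,KNS}. To our knowledge, the best general bound is the one in \cite{SV}, namely
\begin{equation}\label{eq:SV}
A(q,m)\leq(1+o(1))\big((m+1)(m-1)!\,q^{m-1}\log q\big)^{1/m}.
\end{equation}

In this paper we lower the exponent $1-1/m$ to the optimal value $1/2$, for every $m\geq3$ and for all fields except those of odd degree and very small characteristic. Theorem \ref{th:main} shows that
\[
A(q,m)\leq\sqrt q\,\exp\big(C_m(\sqrt{\log q}+h)\big)=q^{1/2+o(1)}\qquad\text{if } p\geq(\log q)^{50}.
\]
Theorem \ref{th:square} shows that, in every characteristic,
\[
A(q,m)\leq C_m\sqrt q\,(\log q)^{8}\qquad\text{if $q$ is a square},
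\]
with a smaller logarithmic factor for $m\geq4$.

A set of size $q^{1/2+o(1)}$ can be a complete $m$-arc only if it has very many $m$-point lines. The difficulty is that these lines must cover the plane and yet pass through no further point of the set. Both of our constructions deal with this as follows.
\begin{enumerate}
\item[(i)] Find a configuration of about $\sqrt q$ points, no $m+1$ of them collinear, with $q^{1-o(1)}$ lines containing $m$ points each.
\item[(ii)] Take $q^{o(1)}$ random copies of it. Restrict their positions and directions by additive characters, so that the $m$-point lines of one copy miss all the other copies.
\item[(iii)] Show that enough randomness is left to cover every point outside a union of $q^{1/2+o(1)}$ lines.
\item[(iv)] Delete a few points to destroy accidental collinearities, and complete the arc arbitrarily. This adds at most $m$ points on each exceptional line.
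\end{enumerate}

Several ingredients are borrowed. Completion along exceptional lines is the last step of the method of \cite{BM}. The use of Baer subplanes for covering is classical; see \cite{Ughi}. In large characteristic, the configuration in (i) is a variant of that of Solymosi and Stojakovi\'c \cite{SS}, which rests on Behrend's spheres \cite{Beh}. Step (ii) was suggested by the induced point-line matchings of \cite{HPVZ}, and by the use of auxiliary congruences to keep determinants away from zero in Heilbronn's triangle problem \cite{Roth,OAI}.

Section \ref{sec:tools} collects the tools. Section \ref{sec:square} treats squares, where the method is easiest to see, and Section \ref{sec:main} treats large characteristic. In Section \ref{sec:asymptotic} we state the asymptotic consequence and what remains open.

\section{Exceptional lines and equidistribution}\label{sec:tools}
From now on $m\geq3$ is fixed. Implied constants depend only on $m$, and $o(1)$ refers to $q\to\infty$. In the constructions we assume that $q$ is large in terms of $m$, since the remaining $q$ are absorbed by the constants. We put $\T=\mathbb R/\Z$ and write $\|\cdot\|$ for the distance to $0$ in $\T$, or for the largest such distance over the coordinates in $\T^D$. Random choices are uniform and independent unless stated otherwise.

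\begin{lemma}\label{lem:complete}
Let $S\subseteq\AG(2,q)$ have no $m+1$ collinear points. If $S$ covers all the affine points outside a union of $k$ lines, then $A(q,m)\leq|S|+m(k+1)$.
\end{lemma}
\begin{proof}
Extend $S$ to a complete $m$-arc. An added point is not covered by $S$, so it lies on one of the $k$ lines or on $\ell_\infty$. Each of these lines receives at most $m$ points.
\end{proof}

The next lemma is the computation behind the usual eigenvalue bound for incidences; compare \cite{Vinh}.

\begin{lemma}\label{lem:variance}
Give each line $\ell$ of $\AG(2,q)$ a weight $\lambda(\ell)\in[0,\beta]$, with total weight $\mu\leq1$, and put $g(Z)=\sum_{\ell\ni Z}\lambda(\ell)$. Then $\sum_{Z\in\F_q^2}(g(Z)-\mu/q)^2\leq q\beta$.
\end{lemma}
\begin{proof}
We have $\sum_Zg(Z)=q\mu$, so the sum equals $\sum_Zg(Z)^2-\mu^2$. Distinct lines share at most one point, so $\sum_Zg(Z)^2\leq\mu^2+q\sum_\ell\lambda(\ell)^2\leq\mu^2+q\beta$.
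\end{proof}

We also need Selberg's majorant.

\begin{theorem}[{\cite[Chapter 1]{Mon}}]\label{th:selberg}
Let $J\subset\T$ be a closed interval of length $|J|$ and $N$ a positive integer. There is a real trigonometric polynomial of degree at most $N$, with constant term $|J|+1/(N+1)$, which is everywhere at least the indicator function of $J$.
\end{theorem}

\section{Complete $m$-arcs from parabolas in Baer subplanes}\label{sec:square}
In this section $q=r^2$. Fix $\omega\in\F_q\setminus\F_r$, so that each affine point is uniquely $z'+\omega z$ with $z',z\in\F_r^2$. Call an affine line \emph{rational} if it is vertical or has slope in $\F_r$. The rational lines are exactly the sets $\lambda'+\omega\lambda$, where $\lambda',\lambda$ are lines of $\F_r^2$ with the same direction. Any other line meets each coset $\F_r^2+\omega z$ in exactly one point.

Let $C$ be a large constant depending on $m$. If $m$ is even, put $M=\lceil C\log q\rceil$ and $\theta=1$. If $m$ is odd, put $M=\lceil C^2\log^2q\rceil$ and $\theta=(10M)^{-1/2}$. In both cases $M\theta\geq(C/4)\log q$. Define $\psi:\F_r\to\T$ by $\psi(x)=\mathrm{Tr}_{\F_r/\F_p}(x)/p$.

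\begin{lemma}\label{lem:H}
There are sets $H,\mathcal X\subseteq\F_r$ and $\emptyset\neq\mathcal K\subseteq\F_r\setminus\{0,1\}$, with $|H|=M$ and $|\mathcal X|=O(M)$, such that:
\begin{enumerate}
\item $\|\psi(\kappa t)\|\leq1/48$ for all $\kappa\in\mathcal K$ and $t\in H$;
\item if $a\notin\mathcal X$, then $\|\psi(\kappa a)\|\geq1/6$ for at least one sixth of the $\kappa\in\mathcal K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p^j\leq M<p^{j+1}$ and $c=\lceil M/p^j\rceil$, so that $c\leq p$ and $M\leq cp^j\leq2M$. Take $\beta_0,\dots,\beta_j\in\F_r$ independent over $\F_p$, and let $H$ consist of $M$ elements of
\[
\{0,\dots,c-1\}\beta_0+\F_p\beta_1+\dots+\F_p\beta_j .
\]
At least $r/(48cp^j)$ elements $\kappa$ satisfy $\|\psi(\kappa\beta_0)\|\leq1/(48c)$ and $\psi(\kappa\beta_i)=0$ for $i\geq1$. Let $\mathcal K$ consist of those different from $0,1$. Then (1) holds and $|\mathcal K|\geq r/(100M)$.

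If the conclusion of (2) fails for $a$, the mean of $\cos(2\pi\psi(\kappa a))$ over $\mathcal K$ is at least $\frac56\cdot\frac12-\frac16=\frac14$. By Parseval's identity this happens for at most $16r/|\mathcal K|=O(M)$ values of $a$.
\end{proof}

The construction has two random stages. In the \emph{first stage}, for each $t\in H$ we choose $\kappa_t\in\mathcal K$ and $a_t,a_t'\in\F_r$, and set
\begin{gather*}
I_t=\{x\in\F_r:\ \|\psi(x)\|\leq1/48,\ \|\psi(\kappa_tx)\|\leq1/48\},\\
Q_t=\{(x,x^2+a_tx):x\in I_t\},\qquad Q_t'=\{(x,x^2+a_t'x):x\in I_t\}.
\end{gather*}
Dividing $\T^2$ into $48^2$ squares and taking differences shows that $|I_t|\geq r/48^2$. The chords of $Q_t$ have slopes in $D_t=a_t+I_t+I_t$, and those of $Q_t'$ have slopes in $D_t'=a_t'+I_t+I_t$. Call $t$ \emph{active} if $D_t$, $D_t'$ and $H+H$ are pairwise disjoint.

If $m$ is odd and $t$ is active, we take a random translate of $Q_t'$ in $\F_r^2$ and keep each of its points with probability $\theta$. Let $R_t$ be the resulting set, and put $R_t=\emptyset$ in all other cases. Let $W_t$ be the union, over $t'\in H\setminus\{t\}$, of the lines of $\F_r^2$ of slope $t+t'$ which meet both $R_t$ and $R_{t'}$. This ends the first stage.

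In the \emph{second stage}, for each active $t$ we take $\lfloor m/2\rfloor$ random translates of $Q_t$ and remove from them the points of $W_t$. Let $S_t$ be the union of $R_t$ and what remains. Finally, put
\[
P_t=(t,t^2),\qquad S=\bigcup_{t\text{ active}}(S_t+\omega P_t).
\]

\begin{proposition}\label{prop:rational}
Every rational line contains at most $m$ points of $S$.
\end{proposition}
\begin{proof}
Let the line be $\lambda'+\omega\lambda$. It contains $\sum|S_t\cap\lambda'|$ points of $S$, where the sum is over the active $t$ with $P_t\in\lambda$. There are at most two such $t$.

Suppose there is one. The line $\lambda'$ meets each translate of $Q_t$ or $Q_t'$ at most twice, which settles even $m$. If $m$ is odd, $\lambda'$ cannot contain chords of both kinds, because $D_t\cap D_t'=\emptyset$. So it has at most $\max\{2\lfloor m/2\rfloor+1,\lfloor m/2\rfloor+2\}=m$ points of $S_t$.

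Suppose there are two, $t$ and $t'$. The slope is then $t+t'\in H+H$, so $\lambda'$ meets each translate at most once. If it does not meet both $R_t$ and $R_{t'}$, the total is at most $m$. If it does, it lies in $W_t\cap W_{t'}$ and the total is $2$.
\end{proof}

Say that a line of $\F_r^2$ is \emph{$t$-special} if it passes through $P_t$ and is vertical or has slope in $\mathcal X$. A point $z\in\F_r^2$ is \emph{bad} if it lies on a $t$-special line for at least half of the $t\in H$.

\begin{proposition}\label{prop:squarecover}
With probability $1-o(1)$, every point $z'+\omega z$ with $z$ not bad lies on a rational line containing $m$ points of $S$.
\end{proposition}
\begin{proof}
Fix such a point, and one of the at least $M/2$ values of $t$ for which $z$ is on no $t$-special line. The line $\lambda$ joining $P_t$ to $z$ has a slope $a\notin\mathcal X$. Let $\lambda'$ be the line of slope $a$ through $z'$. We want $\lambda'$ to contain $m$ points of $S_t$ for some such $t$.

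Put $c_0=48^{-4}/5$. Call $t$ \emph{promising} if it is active, $Q_t$ has at least $c_0r$ chords of slope $a$, and, when $m$ is odd, $R_t$ meets $\lambda'$. We bound the probability of this event by revealing the choices in turn.

With probability at least $1/6$ we have $\|\psi(\kappa_ta)\|\geq1/6$. Since $\binom{|I_t|}2\geq2c_0r^2$, at least $c_0r$ elements of $\F_r$ are the sum of at least $c_0r$ two-element subsets of $I_t$. Hence, with probability at least $c_0$ over $a_t$, the set $Q_t$ has at least $c_0r$ chords of slope $a$. In that case $a\in D_t$, so $\|\psi(\kappa_ty)\|\geq1/12$ for all $y\in D_t$. Thus $D_t$ misses $H+H$, where this quantity is at most $1/24$.

Now $t$ is active as soon as $\|\psi(\kappa_ta_t')\|>1/12$ and $\|\psi(a_t'-a_t)\|>1/12$. For odd $p$, each condition fails with probability at most $1/3$. For $p=2$ they are independent events of probability $1/2$, as $\kappa_t\neq0,1$. So both hold with probability at least $1/4$. Then $a\notin D_t'$, and for odd $m$ the set $R_t$ meets $\lambda'$ with probability $\theta|I_t|/r$.

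Therefore $t$ is promising with probability at least $c_1\theta$, for an absolute constant $c_1>0$, independently for different $t$. If $C$ is large, Chernoff's bound gives at least $c_1M\theta/4$ promising values with probability at least $1-q^{-3}$.

Next we bound $W_t$ for odd $m$. For active $t\neq t'$, at most $r$ lines of slope $t+t'$ meet the chosen translates of both $Q_t'$ and $Q_{t'}'$. Each of them contains exactly one point of each translate, so they meet both $R_t$ and $R_{t'}$ independently with probability $\theta^2$. By Chernoff's bound, with probability $1-o(1)$ every $W_t$ consists of at most $2M\theta^2r=r/5$ lines.

Fix a first stage for which these conclusions hold for all the points under consideration. If $t$ is promising, then $a\notin H+H$, so $|W_t\cap\lambda'|\leq r/5$. Reveal the translates of $Q_t$ one at a time. Each chord of slope $a$ is moved into $\lambda'$ by $r$ translations, and different chords give different translations. At most $2(r/5+m)\leq r/2$ of these $r$ translations put an endpoint in $W_t$ or on a point already chosen. So each translate adds two new points to $S_t\cap\lambda'$ with conditional probability at least $c_0/2$. The probability that no promising $t$ succeeds is at most $(1-(c_0/2)^m)^{c_1M\theta/4}\leq q^{-3}$ for large $C$. A union bound over the points ends the proof.
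\end{proof}

\begin{theorem}\label{th:square}
Let $m\geq3$. There is a constant $C_m$ such that, for every square prime power $q\geq m$,
\[
A(q,m)\leq C_m\sqrt q\cdot
\begin{cases}
\log q\,\log\log q&\text{if $m$ is even},\\
(\log q)^2\log\log q&\text{if $m\geq5$ is odd},\\
(\log q)^8&\text{if $m=3$}.
\end{cases}
\]
\end{theorem}
\begin{proof}
There are $O(M)$ special lines for each $t$, and a line is special for at most two values of $t$. So each bad point lies on two distinct special lines, and there are $O(M^4)$ bad points. For any set of bad points, averaging gives a $t$ whose special lines contain half of them. Iterating, the bad points lie on $O(M\log M)$ lines $\lambda$. Each set $\F_r^2+\omega\lambda$ is a union of $r$ rational lines. Thus Proposition \ref{prop:squarecover} applies outside $O(rM\log M)$ lines.

A given point of $\F_r^2$ lies on one of the translates chosen for $t$ with probability at most $m/r$, independently for different $t$. Hence the expected number of $(m+1)$-subsets of $S$ lying on a non-rational line is at most $q^2(mM/r)^{m+1}$.

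For $m\geq4$ this is $o(1)$. Since $|S|\leq mMr$, Propositions \ref{prop:rational} and \ref{prop:squarecover} and Lemma \ref{lem:complete} give $A(q,m)=O(rM\log M)$. For $m=3$ there is an outcome as in Proposition \ref{prop:squarecover} with $O(M^4)$ such subsets. Delete one point of each, and add the $r+1$ rational lines through every deleted point to the exceptional lines. Lemma \ref{lem:complete} now gives $A(q,3)=O(rM^4)$.
\end{proof}

\section{Construction of complete $m$-arcs from lattice points on spheres}\label{sec:main}
In this section $p\geq(\log q)^{50}$. For $x,y\in\F_q^2$ we write $x\wedge y=x_1y_2-x_2y_1$. Our first task is to find a substitute for the Baer subplane.

\begin{lemma}\label{lem:box}
There are a nonzero additive map $\psi:\F_q\to\T$ and sets $B(s)=X(s)\times X(s)\subseteq\F_q^2$, for $0<s\leq1/3$, which are symmetric, contain $0$, increase with $s$, and satisfy:
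\begin{enumerate}
\item $s^2\sqrt q\leq|X(s)|\leq\sqrt q$, and $B(s)+B(s')\subseteq B(s+s')$ if $s+s'\leq1/3$;
\item $\|\psi(x\wedge y)\|\leq4ss'$ for $x\in B(s)$ and $y\in B(s')$;
\item the number $E$ of pairs $x,y\in B(1/3)$ with $x\wedge y=0$ is $O(2^hq\log^2p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=\lfloor h/2\rfloor$. In a polynomial of $\F_p[T]$ of degree at most $k$, we \emph{mark} the coefficient of $T^k$ and, if $h$ is even, also the constant coefficient. Let $\mathcal P(s)$ consist of the polynomials whose marked coefficients are residues of integers of absolute value at most $s\sqrt p$. Choose $\vartheta$ with $\F_p(\vartheta)=\F_q$, of norm $1$ over $\F_p$ if $h$ is even, and let $X(s)$ be the image of $\mathcal P(s)$ under evaluation at $\vartheta$. Then (1) holds.

Expand $x\in\F_q$ in the basis $1,\vartheta,\dots,\vartheta^{h-1}$. Let $\psi(x)$ be $1/p$ times the last coordinate if $h$ is odd, and $1/p$ times the first coordinate if $h$ is even. In the even case the minimal polynomial $f$ of $\vartheta$ has $f(0)=1$. So, for $g=\sum g_iT^i$ of degree at most $2k$, the value $\psi(g(\vartheta))$ is $g_{2k}/p$ in the odd case and $(g_0-g_{2k})/p$ in the even case. This gives (2).

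For (3), consider the congruence
\begin{equation}\label{eq:cong}
a_1a_2-a_3a_4\equiv a\pmod p,\qquad|a_i|\leq\sqrt p/3 .
\end{equation}
For $a=0$ it is an equation in integers, which is well known to have $O(p\log p)$ solutions. By Cauchy--Schwarz the same bound holds for every $a$.

We first count the identities $x_1x_2=x_3x_4$ with $x_i\in\mathcal P(1/3)$. At most $4q$ of them have a zero entry, and we set these aside. Let $j\in\{1,2\}$ be the number of marked positions. By \eqref{eq:cong}, there are $O((p\log p)^j)$ choices for all the marked coefficients. There are then $q/p^j$ choices for $x_1,x_2$, and at most $2^h$ choices for the divisor $x_3$ of $x_1x_2$ up to a scalar. The scalar is determined if $x_3$ or $x_4$ has a nonzero marked coefficient, and the case where $x_1$ or $x_2$ has one is symmetric. If all the marked coefficients vanish, there is one choice for them and there are fewer than $p$ scalars. The total is $O(2^hq\log^2p)$. This proves (3) for odd $h$, where $2k<h$.

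For even $h$ we must also count the quadruples for which $g=x_1x_2-x_3x_4$ is nonzero and vanishes at $\vartheta$. Such a $g$ is a scalar multiple of $f$, so $g_0=g_h$. By \eqref{eq:cong}, the number of quadruples with $g_0=g_h$ is $O(p^2\cdot p\log p\cdot p^{4k-4})=O(p^{2h-1}\log p)$, and each nonzero $g$ has at most $h$ roots. There are at least $p^{h-1}/2$ admissible $\vartheta$: exactly $p-1$ if $h=2$, and at least $p^{h-1}-2p^{h/2}$ otherwise. So $\vartheta$ can be chosen with only $O(hq\log p)$ such quadruples.
\end{proof}

We now fix the parameters; no attempt is made to optimize them. Put
\begin{gather*}
b=\big\lfloor\min\{p^{1/50},\exp(\sqrt{\log q})\}\big\rfloor,\qquad \Lambda=b\,q^{1/\log b},\\
n=b^{24},\qquad N=b^{36},\qquad\gamma=b^{-4},\qquad\eta_0=b^{-8},\qquad\eta=b^{-33},\\
B_0=B(n^{-3}),\qquad B=B(1/6).
\end{gather*}
Our hypothesis gives $b\geq\log q-1$. Consequently
\begin{equation}\label{eq:Lambda}
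\log\Lambda=O(\sqrt{\log q}+h),\qquad\Lambda=q^{o(1)},\qquad E\leq\Lambda^3q,\qquad|B_0|\geq\Lambda^{-288}q .
\end{equation}
Also $p>2n^2>N$. In particular, two independent integer vectors with entries in $[-n,n]$ have a $2\times2$ minor which is nonzero modulo $p$.

Let $d$ be the largest integer with $(2n+1)^{2d+2}\leq\Lambda^{-600}q$. Then $\exp(d)\leq\Lambda$ and $2\leq d\leq b-2$.

\begin{lemma}\label{lem:sphere}
There are a constant $c=c(m)\geq1740$ and a set $\Sigma$ of at least $\Lambda^{-c}q$ pairs $(v,w)$ of vectors in $\{0,\dots,\lfloor n/m\rfloor\}^d$ such that
\[
G=\{(i,v+iw):(v,w)\in\Sigma,\ 0\leq i<m\}\subseteq\{0,\dots,n\}^{d+1}
\]
has no $m+1$ collinear points, and no three collinear points with the same first coordinate. Moreover $|G|\leq\sqrt q$.
\end{lemma}
\begin{proof}
The triple $(|v|^2,\langle v,w\rangle,|w|^2)$ takes at most $(dn^2)^3$ values. Let $\Sigma$ be a largest fibre. By the maximality of $d$,
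\[
|\Sigma|\geq\frac{(n/m)^{2d}}{(dn^2)^3}\geq\frac{\Lambda^{-600}q}{(3m)^{2d}(2n+1)^4(dn^2)^3}\geq\Lambda^{-O(1)}q .
\]
The points of $G$ with first coordinate $i$ lie on a sphere, so no three of them are collinear. A line on which the first coordinate is not constant contains at most one point for each $i$. Finally $|G|\leq(2n+1)^{d+1}\leq\sqrt q$.
\end{proof}

The copies of $G$ will be labelled by points of another sphere. Put $D=\lceil(c+3)\log\Lambda/\log b\rceil+3$. Then $b^D\leq\Lambda^{c+7}$, $2^D\leq\Lambda$ and $D\leq b$. By pigeonhole there is a set $\mathcal T\subseteq\{1,\dots,b\}^D$ of vectors of equal length with
\[
|\mathcal T|\geq b^D/(Db^2)\geq\Lambda^{c+3}.
\]
Choose $\tau=(\tau_1,\dots,\tau_D)\in(\F_q^2)^D$ at random. For $t\in\mathcal T$ and $x\in\F_q^2$ put
\[
\tau(t)=\sum_{l=1}^Dt_l\tau_l,\qquad\chi(x)=\big(\psi(x\wedge\tau_1),\dots,\psi(x\wedge\tau_D)\big)\in\T^D .
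\]
For $K\subseteq\F_q^2$ write $K[\alpha,\rho]=\{x\in K:\|\chi(x)-\alpha\|\leq\rho\}$, and define
\[
\Omega=B_0[0,\eta],\qquad\Omega^+=B[0,2\eta],\qquad U_t=B_0[\gamma t,\eta_0],\qquad U_t^+=B[\gamma t,2\eta_0].
\]
Call $\tau$ \emph{regular} if each of these sets $K[\alpha,\rho]$ has size $(2\rho)^D|K|$ up to a relative error of at most $b^{-2}$. In that case
\begin{equation}\label{eq:sizes}
|\Omega|,\ |U_t|\geq\Lambda^{-O(1)}q,\qquad\frac{|B|}{|B_0|},\ \frac{|\Omega^+|}{|\Omega|},\ \frac{|U_t^+|}{|U_t|}\leq\Lambda^{290}.
\end{equation}

Given a regular $\tau$, we choose $P,P'\in B_0$, $u\in U_t$ and $e_1,\dots,e_d\in\Omega$ at random, afresh for each $t\in\mathcal T$. We set
\[
\Phi_t(i,v)=iu+\sum_{k=1}^dv_ke_k,\qquad S_t=\tau(t)+P'+P+\Phi_t(G).
\]
Note that $S_t\subseteq\tau(t)+B(1/n)$. Call $\Phi_t$ \emph{faithful} if $\Phi_t(x)\wedge\Phi_t(y)\neq0$ for all linearly independent $x,y\in\{-n,\dots,n\}^{d+1}$. A faithful map is injective on $G$ and sends non-collinear triples of $G$ to non-collinear triples.

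The next proposition is the reason for the conditions on $u$ and the $e_k$.

\begin{proposition}\label{prop:protect}
Let $t\neq t'$. A line through two points of $S_t$ which come from points of $G$ with different first coordinates does not meet $S_{t'}$.
\end{proposition}
\begin{proof}
The two points differ by $y=\Phi_t(j,v)\in B(1/n)$, where $1\leq j<m$ and $|v_k|\leq n$. We have $\|\chi(y)-j\gamma t\|\leq m\eta_0+dn\eta\leq2b^{-7}$. A point of $S_t$ and a point of $S_{t'}$ differ by $x=\tau(t)-\tau(t')+z$ with $z\in B(2/n)$. By Lemma \ref{lem:box}(2),
\[
\big\|\psi(y\wedge x)-j\gamma\langle t,t-t'\rangle\big\|\leq Db\cdot2b^{-7}+8n^{-2}<\gamma .
\]
Since $|t|=|t'|$, the integer $\langle t,t-t'\rangle$ equals $|t-t'|^2/2$ and lies in $[1,Db^2/2]$. Hence $j\gamma\langle t,t-t'\rangle\in[\gamma,1/2]$, and so $y\wedge x\neq0$.
\end{proof}

Given a regular $\tau$, call $t$ \emph{good} if $\Phi_t$ is faithful with conditional probability at least $3/4$.

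\begin{proposition}\label{prop:faithful}
With probability $1-o(1)$, $\tau$ is regular and at least half of the labels are good.
\end{proposition}
\begin{proof}
For $x\neq0$, the vector $\chi(x)$ is uniform on $(p^{-1}\Z/\Z)^D$. So each of the $2|\mathcal T|+2$ sets $K[\alpha,\rho]$ has expected size $(1+O(b^{-3}))(2\rho)^D|K|=q^{1-o(1)}$. If $x\wedge x'\neq0$, then $\chi(x)$ and $\chi(x')$ are independent, so the variance of the size is at most $E=q^{1+o(1)}$. By Chebyshev's inequality and a union bound, $\tau$ is regular with probability $1-o(1)$.

Fix $t$. Call a tuple $(u,e_1,\dots,e_d)\in B_0^{d+1}$ \emph{free} if it satisfies no nontrivial linear relation with integer coefficients in $[-N,N]$. Given a regular $\tau$, the chosen tuple fails to be free with probability at most
\[
\frac{(2N+1)^{d+1}}{\min\{|\Omega|,|U_t|\}}\leq\frac{q^{3/4}}{\Lambda^{-O(1)}q}=o(1).
\]

Now fix a free tuple and let $\tau$ vary. For each $l$, the events $u\in U_t$ and $e_k\in\Omega$ require $\psi(u\wedge\tau_l)$ and the $\psi(e_k\wedge\tau_l)$ to lie in $d+1$ given intervals. Majorize their indicator functions by Theorem \ref{th:selberg}, multiply, and average over $\tau_l$. By freeness, only the product of the constant terms survives. Since $N\eta=b^3$ and $(d+1)D\leq b^2$,
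\[
\Pr(u\in U_t,\ e_1,\dots,e_d\in\Omega)\leq\big((2\eta_0+N^{-1})(2\eta+N^{-1})^d\big)^D\leq2(2\eta_0)^D(2\eta)^{dD}.
\]
For regular $\tau$ we have $|U_t||\Omega|^d\geq\frac12(2\eta_0)^D(2\eta)^{dD}|B_0|^{d+1}$. Hence the probability that $\tau$ is regular and a given free tuple is chosen is at most $4|B_0|^{-d-1}$.

It remains to consider a uniform tuple in $B_0^{d+1}$, with associated map $\Phi$. For independent $x,y\in\{-n,\dots,n\}^{d+1}$, the pair $(\Phi(x),\Phi(y))$ lies in $B^2$. It takes each value with probability at most $|B_0|^{-2}$, as one sees by fixing all the entries of the tuple except two belonging to a nonzero minor. So $\Phi$ fails to be faithful with probability at most
\[
(2n+1)^{2d+2}E\,|B_0|^{-2}\leq\Lambda^{-600+3+576}=o(1).
\]
Altogether, the probability that $\tau$ is regular and $\Phi_t$ is not faithful is $o(1)$, uniformly in $t$. Markov's inequality gives the claim.
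\end{proof}

\begin{proposition}\label{prop:cover}
Fix a regular $\tau$ and a good label $t$. There is a set of at most $\Lambda^{O(1)}\sqrt q$ lines, depending only on $\tau$ and $t$, such that for every affine point $Z$ outside them
\[
\Pr(\Phi_t\text{ is faithful and }S_t\text{ covers }Z)\geq\Lambda^{-c-1}.
\]
\end{proposition}

\begin{remark}
The exponent in this probability must not depend on $D$, because we have only about $\Lambda^{c+3}$ labels. Lemma \ref{lem:variance} lets us charge all the losses involving $D$ to the number of exceptional points, which will be $\Lambda^{O(1)}q$. The translation $P'$ then gathers the exceptional points on few lines.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Write $\Phi=\Phi_t$. For $y\neq0$ put $\nu(y)=|\F_qy\cap B(1/3)|$. A line with direction $y$ meets any translate of $B$ in at most $\nu(y)$ points. Let $L=\Lambda E/|U_t|\leq\Lambda^{O(1)}$, and call $y\in B$ \emph{light} if $y\neq0$ and $\nu(y)\leq L$. Since $\sum_{0\neq y\in B}\nu(y)\leq E$, at most $1+E/L\leq|U_t|/4$ elements of $B$ are not light.

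A \emph{flag} is a pair $\xi=(x,y)$ with $x\in B$ and $y$ light; its line is $x+\F_qy$. Each line comes from at most $L^2$ flags. For $\xi\in(\F_q^2)^2$, let $I_Z(\xi)=1$ if $\xi$ is a flag whose line contains $Z$, and $I_Z(\xi)=0$ otherwise. If a random $\xi$ takes each value with probability at most $\Lambda^{O(1)}q^{-2}$, and $\mathcal F$ is any event, then Lemma \ref{lem:variance} gives
\begin{equation}\label{eq:flag}
\sum_Z\Big(\E[1_{\mathcal F}I_Z(\xi)]-\frac\mu q\Big)^2\leq\frac{\Lambda^{O(1)}}q,\qquad\mu=\Pr(\mathcal F\text{ holds and }\xi\text{ is a flag}).
\end{equation}

For $\sigma=(v,w)\in\Sigma$ put $\xi_\sigma=(P+\Phi(0,v),\Phi(1,w))\in B^2$. If this is a flag, its line contains the points $P+\Phi(i,v+iw)$ for $0\leq i<m$. Let $Y(Z)=\sum_\sigma I_Z(\xi_\sigma)$ if $\Phi$ is faithful, and $Y(Z)=0$ otherwise. Thus $Y(Z)>0$ implies that $\Phi$ is faithful and $P+\Phi(G)$ covers $Z$.

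\smallskip
\emph{First moment.} Given $\sigma$ and the $e_k$, the pair $\xi_\sigma$ is uniform on a translate of $B_0\times U_t$, so it is a flag with probability at least $3/4$. Apply \eqref{eq:flag} to $\xi_\sigma$, with $\sigma$ random and $\mathcal F$ the event that $\Phi$ is faithful. Then $\mu\geq1/2$, and for all but $\Lambda^{O(1)}q$ points $Z$ we get
\begin{equation}\label{eq:first}
\E Y(Z)\geq\frac{|\Sigma|}{4q}\geq\frac1{4\Lambda^c}.
\end{equation}

\emph{Second moment.} Consider distinct $\sigma=(v,w)$ and $\sigma'=(v+\bar v,w+\bar w)$ in $\Sigma$.

Suppose first that $\bar v,\bar w$ are dependent. When $\Phi$ is faithful, the lines of $\xi_\sigma$ and $\xi_{\sigma'}$ are distinct. If $\bar w=0$, they are parallel. Otherwise $a'\bar v+a\bar w=0$ for some integers $|a|\leq n$ and $1\leq a'\leq n$. The two lines then meet at $Z=P+\Phi(0,v)+(a/a')\Phi(1,w)$, and $a'Z\in B$. So these pairs contribute nothing to $Y(Z)^2$ once we exclude the at most $nq$ points $Z$ with $a'Z\in B$ for some $1\leq a'\leq n$.

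Suppose now that $\bar v,\bar w$ are independent, say with a nonzero minor in the coordinates $1,2$. The map
\[
\Theta(x_1,x_2)=(\bar v_1x_1+\bar v_2x_2,\ \bar w_1x_1+\bar w_2x_2)
\]
is a bijection of $(\F_q^2)^2$. Condition on $e_3,\dots,e_d$ and write $\mathbf e=(e_1,e_2)$. Then $\xi_{\sigma'}=\xi_\sigma+\delta+\Theta\mathbf e$ with $\delta$ fixed. Take an auxiliary random $\mathbf a\in\Omega^2$, and put $\zeta=\xi_\sigma-\Theta\mathbf a$ and $\mathbf a'=\mathbf a+\mathbf e$, so that
\[
\xi_\sigma=\zeta+\Theta\mathbf a,\qquad\xi_{\sigma'}=\zeta+\delta+\Theta\mathbf a'.
\]
Since $(d+2)n\eta\leq\eta_0$, we have $\zeta\in B\times U_t^+$. Thus $(P,u,\mathbf e,\mathbf a)\mapsto(\zeta,\mathbf a,\mathbf a')$ is an injection of $B_0\times U_t\times\Omega^4$ into $B\times U_t^+\times(\Omega^+)^4$. By \eqref{eq:sizes}, the second set is at most $\Lambda^{1740}\leq\Lambda^c$ times as large as the first. Therefore
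\[
\E\big[I_Z(\xi_\sigma)I_Z(\xi_{\sigma'})\mid e_3,\dots,e_d\big]\leq\Lambda^c\,\E_{\zeta\in B\times U_t^+}\big[g_\zeta(Z)g_{\zeta+\delta}(Z)\big],
\]
where $g_\zeta(Z)$ is the mean of $I_Z(\zeta+\Theta\mathbf a)$ over $\mathbf a\in(\Omega^+)^2$. By \eqref{eq:flag}, for every $\zeta\in(\F_q^2)^2$ we have $g_\zeta\leq q^{-1}+\varepsilon_\zeta$, with $\varepsilon_\zeta\geq0$ and $\sum_Z\varepsilon_\zeta(Z)^2\leq\Lambda^{O(1)}/q$. Hence
\[
g_\zeta g_{\zeta+\delta}\leq2q^{-2}+\varepsilon_\zeta^2+\varepsilon_{\zeta+\delta}^2 .
\]
Average over $\zeta$ and $e_3,\dots,e_d$, and sum over the pairs $\sigma,\sigma'$. For the points not yet excluded we obtain
\[
\E [Y(Z)^2]\leq\E Y(Z)+\Lambda^c|\Sigma|^2\big(2q^{-2}+\Xi(Z)\big),
\]
where $\Xi\geq0$ and $\sum_Z\Xi(Z)\leq\Lambda^{O(1)}/q$. We have $\Xi(Z)\leq q^{-2}$ for all but $\Lambda^{O(1)}q$ points. Combining this with \eqref{eq:first}, there is a set $\mathcal E$ of at most $\Lambda^{O(1)}q$ points outside which $\E [Y(Z)^2]\leq52\Lambda^c(\E Y(Z))^2$. By Cauchy--Schwarz,
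\[
\Pr(Y(Z)>0)\geq\frac1{52\Lambda^c}\qquad\text{for }Z\notin\mathcal E .
\]

\emph{From points to lines.} Let $\mathcal E^*$ be the set of $Z$ such that at least half of $Z-\tau(t)+B_0$ lies in $\mathcal E$. If $Z\notin\mathcal E^*$, then $Z-\tau(t)-P'\notin\mathcal E$ with probability at least $1/2$. As $P'$ is independent of $Y$, the probability in the statement is then at least $1/(104\Lambda^c)\geq\Lambda^{-c-1}$.

To cover $\mathcal E^*$ we use Ruzsa's covering argument \cite[Section 2.4]{TV}. Take a maximal family of points $Z_i\in\mathcal E^*$ for which the sets $Z_i+B_0$ are disjoint. It has at most $2|\mathcal E|/|B_0|\leq\Lambda^{O(1)}$ members, and by maximality $\mathcal E^*\subseteq\bigcup_i(Z_i+B)$. Each $Z_i+B$ lies on at most $\sqrt q$ vertical lines.
\end{proof}

It remains to control the collinearities which Proposition \ref{prop:protect} does not exclude. A \emph{stray quadruple} consists of four pairs $(t_i,x_i)\in\mathcal T\times G$, with no label occurring more than twice, such that the corresponding points $Z_i\in S_{t_i}$ are distinct and collinear. If $\tau$ is not regular, we agree that there are none.

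\begin{proposition}\label{prop:stray}
The expected number of stray quadruples is at most $\Lambda^{O(1)}$.
\end{proposition}
\begin{proof}
There are at most $\Lambda^{O(1)}q^2$ choices of four distinct pairs. Fix one, and write $Z_i=\tau(t_i)+y_i$. Given a regular $\tau$, the vector $(y_1,\dots,y_4)\in B^4$ takes each value with probability at most $\Lambda^{O(1)}q^{-4}$. Indeed, different labels are independent and each has its own translation $P$, while the difference of two points with the same label involves $u$ or some $e_k$ with a nonzero coefficient. It is therefore enough to prove that, for uniform $\tau$,
\begin{equation}\label{eq:stray}
\sum_{y\in B^4}\Pr\big(\text{the points $\tau(t_i)+y_i$ are distinct and collinear}\big)\leq\Lambda^3q^2 .
\end{equation}
Three distinct labels $t,t',t''$ lie on a sphere, so they are not collinear, and they remain so modulo $p$. Hence $\tau(t')-\tau(t)$ and $\tau(t'')-\tau(t)$ are independent and uniform. Up to reordering there are three cases.
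\begin{itemize}
\item $t_1=t_2$ and $t_3=t_4$. We need $(y_2-y_1)\wedge(y_4-y_3)=0$, which leaves at most $q^2E$ vectors $y$. For each of them with $y_1\neq y_2$, the point $Z_3$ lies on the line $Z_1Z_2$ with probability $1/q$. The sum is at most $qE$.
\item $t_1=t_2$, and $t_1,t_3,t_4$ are distinct. Each term is at most $q^{-2}$, so the sum is at most $q^2$.
\item All the labels are distinct. Fix $y_1,y_2,y_3$. Given $z=Z_2-Z_1\neq0$, the point $Z_3$ lies on $Z_1Z_2$ with probability $1/q$, and for any $\tau$ at most $\nu(z)$ values of $y_4$ put $Z_4$ on this line. Since $\sum_{z\neq0}\nu(z)=(q-1)(q+|B(1/3)|)\leq2q^2$, the mean of $\nu(z)$ is at most $2$. The sum is at most $q^3\cdot2/q$.
\end{itemize}
In each case \eqref{eq:stray} holds.
\end{proof}

We can now assemble the arc.

\begin{theorem}\label{th:main}
Let $m\geq3$. There is a constant $C_m$ such that, for every prime power $q=p^h\geq m$ with $p\geq(\log q)^{50}$,
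\[
A(q,m)\leq\sqrt q\,\exp\big(C_m(\sqrt{\log q}+h)\big).
\]
\end{theorem}
\begin{proof}
Let $S$ be the union of the $S_t$ for which $\Phi_t$ is faithful, so that $|S|\leq\Lambda^{O(1)}\sqrt q$. Suppose that $\tau$ is as in Proposition \ref{prop:faithful}, and let $\mathcal L$ be the set of all the lines given by Proposition \ref{prop:cover} for the good labels. Then $|\mathcal L|\leq\Lambda^{O(1)}\sqrt q$. The copies are independent given $\tau$, so the probability that $S$ fails to cover some affine point outside these lines is at most
\[
q^2(1-\Lambda^{-c-1})^{|\mathcal T|/2}\leq q^2\exp(-\Lambda^2/2)=o(1).
\]
By Proposition \ref{prop:stray} and Markov's inequality, we can thus fix an outcome in which $S$ covers all these points and there are at most $\Lambda^{O(1)}$ stray quadruples. Remove from $S$ the points of all the stray quadruples, and call the result $S'$.

We claim that every line $\ell$ contains at most $m$ points of $S'$. Suppose that $\ell$ contains three points of some $S_t$ with $\Phi_t$ faithful. Then $\ell\cap S_t$ comes from collinear points of $G$. By Lemma \ref{lem:sphere} there are at most $m$ of them, and their first coordinates are not all equal. By Proposition \ref{prop:protect}, $\ell$ meets no other copy. If instead $\ell$ contains at most two points of each such $S_t$, then any four points of $S\cap\ell$ give a stray quadruple, and so $|S'\cap\ell|\leq3\leq m$.

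A point covered by $S$ but not by $S'$ lies on a line joining a removed point to another point of $S$. There are at most $\Lambda^{O(1)}\sqrt q$ such lines, and we add them to $\mathcal L$. Lemma \ref{lem:complete} gives $A(q,m)\leq\Lambda^{O(1)}\sqrt q$, and \eqref{eq:Lambda} concludes the proof.
\end{proof}

\section{The exponent of the smallest complete $m$-arcs}\label{sec:asymptotic}
We include the standard counting bound with its short proof; see \cite{AH} for a slightly sharper form.

\begin{proposition}\label{prop:lower}
For $q\geq m$ we have $A(q,m)>\sqrt{m(m-1)q}$.
\end{proposition}
\begin{proof}
An $m$-arc with $k\leq\sqrt{m(m-1)q}$ points has at most $\binom k2/\binom m2\leq q$ lines containing $m$ of its points. The arc and these lines contain at most $k+q(q+1-m)<q^2+q+1$ points in total, so the arc is not complete.
\end{proof}

\begin{corollary}\label{cor:exponent}
Fix $m\geq3$. Then
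\[
\frac{\log A(q,m)}{\log q}\longrightarrow\frac12
\]
as $q=p^h$ tends to infinity through the prime powers which are squares or satisfy $p\geq(\log q)^{50}$. In particular this holds along the primes, and along the powers $p^h$ for each fixed $h$.
\end{corollary}
\begin{proof}
If $p\geq(\log q)^{50}$, then $h\leq\log q/(50\log\log q)=o(\log q)$. Now combine Theorems \ref{th:square} and \ref{th:main} with Proposition \ref{prop:lower}.
\end{proof}

\begin{remark}
Two questions are not settled here. First, Corollary \ref{cor:exponent} omits the fields with $h$ odd and $p<(\log q)^{50}$. Only $O((\log x)^{51})$ prime powers up to $x$ are of this kind, but they include the large odd powers of any fixed prime, and for them we do not improve on \eqref{eq:SV}. Second, we do not know whether $A(q,m)=O(\sqrt q)$, even for square $q$. Such a bound would require an $m$-arc in which a positive proportion of the pairs of points lie on $m$-point lines. The configuration of Lemma \ref{lem:sphere}, like its real counterpart in \cite{SS}, is guaranteed to achieve this only up to a subpolynomial factor.
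\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} S. Alabdullah and J. W. P. Hirschfeld, \emph{A new lower bound for the smallest complete $(k,n)$-arc in $\PG(2,q)$}, Des. Codes Cryptogr. 87 (2019), 679--683.

\bibitem{BGZ} D. Bartoli, M. Giulietti and G. Zini, \emph{Complete $(k,3)$-arcs from quartic curves}, Des. Codes Cryptogr. 79 (2016), 487--505.

\bibitem{BM} D. Bartoli and G. Micheli, \emph{Algebraic constructions of complete $m$-arcs}, Combinatorica 42 (2022), 673--700; arXiv:2007.00911.

\bibitem{BSZ} D. Bartoli, P. Speziali and G. Zini, \emph{Complete $(k,4)$-arcs from quintic curves}, J. Geom. 108 (2017), 985--1011.

\bibitem{BaM} L. Bastioni and G. Micheli, \emph{On complete $m$-arcs}, arXiv:2303.13670.

\bibitem{Beh} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. 32 (1946), 331--332.

\bibitem{Hir} J. W. P. Hirschfeld, \emph{Projective Geometries over Finite Fields}, 2nd ed., Oxford University Press, 1998.

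\bibitem{HPVZ} Z. Hunter, C. Pohoata, J. Verstra\"ete and S. Zhang, \emph{Large point-line matchings and small Nikodym sets}, arXiv:2601.19879.

\bibitem{KV} J. H. Kim and V. H. Vu, \emph{Small complete arcs in projective planes}, Combinatorica 23 (2003), 311--363.

\bibitem{KNS} G. Korchm\'aros, G. P. Nagy and T. Sz\H{o}nyi, \emph{Algebraic approach to the completeness problem for $(k,n)$-arcs in planes over finite fields}, arXiv:2302.10162.

\bibitem{Mon} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS 84, Amer. Math. Soc., 1994.

\bibitem{OAI} OpenAI, \emph{A power improvement in the Heilbronn triangle lower bound}, preprint (2026), github.com/openai/math.

\bibitem{Roth} K. F. Roth, \emph{On a problem of Heilbronn}, J. London Math. Soc. 26 (1951), 198--204.

\bibitem{SV} J. Schillewaert and J. Verstra\"ete, \emph{Maximal independent sets in set systems}, arXiv:2611.20167.

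\bibitem{SS} J. Solymosi and M. Stojakovi\'c, \emph{Many collinear $k$-tuples with no $k+1$ collinear points}, Discrete Comput. Geom. 50 (2013), 811--820.

\bibitem{Sz} T. Sz\H{o}nyi, \emph{Small complete arcs in Galois planes}, Geom. Dedicata 18 (1985), 161--172.

\bibitem{TV} T. Tao and V. H. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Ughi} E. Ughi, \emph{Saturated configurations of points in projective Galois spaces}, European J. Combin. 8 (1987), 325--334.

\bibitem{Vinh} L. A. Vinh, \emph{The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields}, European J. Combin. 32 (2011), 1177--1181.

\end{thebibliography}

\end{document}
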